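# An elementary proof that Yang's 2-graph von Neumann algebra is an AFD factor of type III₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a one-vertex 2-graph with $m$ edges of one colour and $n$ of the other. Yang proved that if $\ln m/\ln n\notin\mathbb Q$, the canonical state of its C\*-algebra generates an approximately finite-dimensional factor of type III₁. We prove this directly from the Cuntz relations, without the Tomita–Takesaki theorem, the theory of extremal KMS states, nuclearity, or Connes' structure theorems. One further paragraph covers all aperiodic one-vertex $k$-graphs.

## 1. Introduction

A *one-vertex $k$-graph* is a monoid $\Lambda$ with a homomorphism $d:\Lambda\to\mathbb N^k$ such that each element of degree $p+q$ is uniquely a product $uv$ with $d(u)=p$ and $d(v)=q$. Put $\Lambda^p=d^{-1}(p)$, and let $\epsilon_1,\dots,\epsilon_k$ be the standard basis. The elements of $\Lambda^{\epsilon_i}$ are the *edges* of colour $i$. We assume that their number $m_i$ is finite and nonzero. Write $\rho^g=\prod_i m_i^{g_i}$, so that $|\Lambda^p|=\rho^p$. For $k=2$ these monoids are the semigroups $\mathbb F_\theta^+$ of [Y1].

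A *Cuntz family* is a finite family $(t_i)$ with $t_i^*t_j=\delta_{ij}1$ and $\sum t_it_i^*=1$. The graph algebra $\mathcal O$ is the universal C\*-algebra generated by elements $s_u$ $(u\in\Lambda)$ such that $s_us_v=s_{uv}$ and each $(s_u)_{u\in\Lambda^p}$ is a Cuntz family. Averaging over the gauge action and applying the trace of the UHF core gives the canonical faithful state
$$\omega(s_us_v^*)=\delta_{uv}\,\rho^{-d(u)}.$$
We let $\mathcal O$ act on the GNS space $H$ of $\omega$, with cyclic vector $\Omega$, and put $M=\mathcal O''$.

The algebra $M$ is *approximately finite-dimensional* (AFD) if it is generated by an increasing sequence of finite-dimensional \*-subalgebras. For a faithful normal state $\varphi$ with GNS vector $\xi$, let $S$ be the closure of $x\xi\mapsto x^*\xi$, and put $\Delta_\varphi=S^*S$. The Connes invariant is $\mathcal S(M)=\bigcap_\varphi\operatorname{Sp}\Delta_\varphi$. A factor has *type III₁* if $\mathcal S(M)=[0,\infty)$.

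**Theorem 1** (Yang [Y1, §6]). *If $k=2$ and $\ln m_1/\ln m_2$ is irrational, then $M$ is an AFD factor of type III₁.*

### Previous proofs

Yang extended Theorem 1 to further one-vertex graphs in [Y2, Y3]. For finite strongly connected $k$-graphs, an Huef, Laca, Raeburn and Sims [HLRS] showed that the gauge-invariant KMS state is a factor state exactly when the graph is aperiodic. Laca, Larsen, Neshveyev, Sims and Webster [LLNSW] then found the types of all extremal KMS states, using measured equivalence relations.

All the proofs of Theorem 1 that I know have the same outline.

1. Identify the modular group of $\omega$, and obtain factoriality from extremality of the KMS state.
2. Identify the centralizer, and apply Connes' theorem [C1] that $\mathcal S(M)=\operatorname{Sp}\Delta_\omega$ when the centralizer is a factor.
3. Quote the nuclearity of $\mathcal O$ [KP] and the theorem that injective factors are AFD [C2, H].

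Step 1 can be shortened, since the centre lies in the centralizer. The main work, however, is in the theorems quoted in steps 2 and 3.

### What is new

The contribution is a proof that replaces each step, including the theorems it quotes, by a short computation.

- **Factoriality** follows by evaluating two averages of $s_us_v^*$ and comparing them (§3).
- **The type** follows by writing down approximate eigenvectors for every $\Delta_\varphi$ (§4).
- **The AFD property** follows by constructing the matrix algebras (§5). They even lie in the algebraic span of the $s_us_v^*$.

Beyond the definitions above, we use only basic operator theory, the bicommutant theorem, and the fact that a normal state is a countable sum of positive vector functionals.

Sections 2–5 are the whole proof. Section 6 extends it to the one-vertex aperiodic case of [HLRS, LLNSW]. For completeness, §7 derives the other principal results of [Y1].

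Several ingredients have precedents. The maps $E_p$ below are the standard left inverses of Cuntz's canonical endomorphisms; see [PWY] for the use of such transfer operators with KMS states. The formula for $J$ is Yang's. Section 4 is in the spirit of Størmer's work on clustering states [S], and its last step is a form of Connes' description of $\operatorname{Sp}\Delta_\varphi$ using the commutant [C1]. Section 5 combines the familiar Følner truncation of Fock space with Haagerup's device of replacing an isometry by a unitary [H]. For the passage to an increasing sequence, compare [EW].

## 2. Basic identities

Inner products are linear in the second variable. For $x\in M$ put $\omega(x)=\langle\Omega,x\Omega\rangle$ and $\|x\|_2=\|x\Omega\|$.

Inserting $1=\sum s_ws_w^*$, with $w$ running over $\Lambda^{d(u)+d(v)}$, gives
$$s_v^*s_u=\sum\{s_\alpha s_\beta^*:\ v\alpha=u\beta,\ d(\alpha)=d(u),\ d(\beta)=d(v)\}.\tag{1}$$
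So a product of *monomials* $s_us_v^*$ is a sum of monomials, possibly empty. Their span $\mathcal A$ is a dense \*-subalgebra of $\mathcal O$, graded by $d(s_us_v^*)=d(u)-d(v)$. Elements of different degrees are orthogonal for $\omega$.

For $p\in\mathbb N^k$ and $x\in M$ define
$$\lambda_p(x)=\sum_{w\in\Lambda^p}s_wxs_w^*,\qquad E_p(x)=\rho^{-p}\sum_{w\in\Lambda^p}s_w^*xs_w .$$
The $\lambda_p$ are unital \*-endomorphisms and the $E_p$ are unital contractions. Both preserve $\mathcal A$ and degrees, and $\lambda_p\lambda_q=\lambda_{p+q}$, $E_pE_q=E_{p+q}$. For $u\in\Lambda^p$, the Cuntz relations give
$$\lambda_p(x)s_u=s_ux,\qquad s_u^*\lambda_p(x)=xs_u^*,\tag{2}$$
$$E_p(s_ux)=\rho^{-p}xs_u,\qquad E_p(xs_u^*)=\rho^{-p}s_u^*x.\tag{3}$$

We claim that $\omega E_p=\omega$. Both sides are normal and vanish in nonzero degrees. Degree zero is spanned by the monomials $s_{uu'}s_{vv'}^*$ with $u,v\in\Lambda^p$ and $d(u')=d(v')$. The map $E_p$ sends such a monomial to $\delta_{uv}\rho^{-p}s_{u'}s_{v'}^*$, on which $\omega$ takes the same value. This proves the claim.

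Applying $\omega$ to (3) now gives the following identity for $a=s_u$ and $a=s_u^*$, and hence for every homogeneous $a\in\mathcal A$:
$$\omega(ax)=\rho^{-d(a)}\omega(xa)\qquad(x\in M).\tag{4}$$
Consequently
$$\omega(\lambda_p(x)y)=\omega(xE_p(y))\qquad(x,y\in M).\tag{5}$$
In particular, $\lambda_p$ preserves $\omega$ and $\|\cdot\|_2$.

For homogeneous $a$, (4) gives $\|a^*\|_2=\rho^{-d(a)/2}\|a\|_2$. So $Ja\Omega=\rho^{d(a)/2}a^*\Omega$ defines an antiunitary involution of $H$. Put $R(a)=\rho^{d(a)/2}Ja^*J$. Then
$$R(a)b\Omega=ba\Omega\quad(b\in\mathcal A),\qquad R(a)^*=\rho^{d(a)}R(a^*).\tag{6}$$
Thus $R(a)\in M'$. It follows that $\Omega$ is cyclic for $M'$, so $\omega$ is faithful on $M$.

## 3. Factoriality

Write $E=E_{(1,\dots,1)}$ and $\lambda=\lambda_{(1,\dots,1)}$. The hypothesis of the next lemma holds in Theorem 1.

**Lemma 2.** *If $\rho^g\ne1$ for all nonzero $g\in\mathbb Z^k$, then*
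$$\lim_{j\to\infty}\|E^j(a)-\omega(a)1\|=0\qquad(a\in\mathcal A).\tag{Mix}$$

*Proof.* Let $a=s_us_v^*$, $p=d(u)$ and $q=d(v)$. By (3),
$$\rho^pE_p(a)=s_v^*s_u=\rho^qE_q(a).$$
If $p=q$, this says $E_p(a)=\omega(a)1$, and the same then holds for $E_r$ whenever $r\ge p$.

If $p\neq q$, then $\omega(a)=0$, and by symmetry we may assume $\kappa=\rho^{q-p}<1$. Since $E_p$ and $E_q$ commute, $E_p^l(a)=\kappa^lE_q^l(a)$ for all $l$. Hence $\|E_r(a)\|\le\kappa^l$ whenever $r\ge lp$. ∎

**Proposition 3.** *Assume (Mix). Then $\lambda^j(x)\to\omega(x)1$ weakly for every $x\in M$, and $M$ is a factor.*

*Proof.* For homogeneous $a,b\in\mathcal A$, (4) and (5) give
$$\langle b\Omega,\lambda^j(x)a\Omega\rangle=\rho^{d(b)}\omega\big(xE^j(ab^*)\big)\longrightarrow\rho^{d(b)}\omega(x)\omega(ab^*)=\omega(x)\langle b\Omega,a\Omega\rangle.$$
The sequence $\lambda^j(x)$ is bounded, so it converges weakly to $\omega(x)1$. If $x$ is central, then $\lambda(x)=x$, and so $x=\omega(x)1$. ∎

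## 4. The type

Here and in §5, let $Q_N=\{0,\dots,N-1\}^k$.

**Proposition 4.** *Assume (Mix). Then $\rho^{-g}\in\operatorname{Sp}\Delta_\varphi$ for every $g\in\mathbb Z^k$ and every faithful normal state $\varphi$ of $M$.*

*Proof.* Let $M$, $M'$ and $J$ act diagonally on $K=H\oplus H\oplus\cdots$, where every normal state of $M$ is a vector state. The bounded weak convergence in Proposition 3 persists on $K$. Apply it to $a^*a$ at the vector $\xi$ and to $aa^*$ at the vector $J\xi$. For homogeneous $a\in\mathcal A$ and $\xi\in K$, this gives
$$\lim_j\|\lambda^j(a)\xi\|=\|a\|_2\|\xi\|=\lim_j\|R(\lambda^j(a))\xi\|.\tag{7}$$

**Step 1.** *There are $x_N\in\mathcal A$ of degree $g$ with $\|x_N\|_2=1$ and $\|\lambda_p(x_N)-x_N\|_2\to0$ for every $p$.*

Take a monomial $a$ of degree $g$ and put $X=\sum_{p\in Q_N}\lambda_p(a)$. Fix $i$, and let $Y$ be the part of this sum with $p_i=0$. Then
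$$X=\sum_{l=0}^{N-1}\lambda_{l\epsilon_i}(Y),\qquad \lambda_{\epsilon_i}(X)-X=\lambda_{N\epsilon_i}(Y)-Y.$$
By (1), sums of monomials have nonnegative inner products. Hence $\|X\|_2^2\ge N\|Y\|_2^2\geq N\|a\|_2^2>0$, whereas $\|\lambda_{\epsilon_i}(X)-X\|_2\le2\|Y\|_2$. So $x_N=X/\|X\|_2$ has the required property for each $p=\epsilon_i$, and hence for all $p$ by telescoping.

**Step 2.** *Put $D(x)=x-R(x)$ for homogeneous $x$. For every $\xi\in K$, the numbers*
$$\delta_N(\xi)=\limsup_j\|D(\lambda^j(x_N))\xi\|,\qquad \delta_N'(\xi)=\limsup_j\|D(\lambda^j(x_N^*))\xi\|$$
*tend to $0$ as $N\to\infty$.*

By (7), $\delta_N$ is a seminorm with $\delta_N(\xi)\le2\|\xi\|$. This bound is uniform in $N$, even though we have no uniform bound on the operator norms $\|x_N\|$. It therefore suffices to treat a vector whose only nonzero coordinate is $b\Omega$, with $b=s_us_v^*$.

Let $p=d(u)$, $q=d(v)$ and $x=\lambda^j(x_N)$. By (2), $\lambda_p(x)b=s_uxs_v^*=b\lambda_q(x)$. Therefore
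$$D(x)b\Omega=(xb-bx)\Omega=R(b)\big(x-\lambda_p(x)\big)\Omega+b\big(\lambda_q(x)-x\big)\Omega .$$
The norm of this vector is at most
$$\|R(b)\|\,\|x_N-\lambda_p(x_N)\|_2+\|\lambda_q(x_N)-x_N\|_2,$$
which is independent of $j$ and tends to $0$. The same argument applies to $\delta_N'$, because taking adjoints in degree $g$ multiplies $\|\cdot\|_2$ by the constant $\rho^{-g/2}$.

**Step 3.** Write $\varphi=\langle\xi,\cdot\,\xi\rangle$ with $\xi\in K$ a unit vector, so that $S$ and $\Delta_\varphi$ act in $\overline{M\xi}$. Let $c=\rho^{-g}$, and let $x\in\mathcal A$ have degree $g$. By (6),
$$\langle R(x^*)\xi,y^*\xi\rangle=c\langle y\xi,R(x)\xi\rangle\qquad(y\in M).$$
Hence, for $\eta\in M\xi$ and then by closure for all $\eta\in\operatorname{dom}S$,
$$\langle Sx\xi,S\eta\rangle-c\langle\eta,x\xi\rangle=\langle D(x^*)\xi,S\eta\rangle-c\langle\eta,D(x)\xi\rangle.\tag{8}$$
For $\eta\in\operatorname{dom}\Delta_\varphi$, the left side equals $\langle(\Delta_\varphi-c)\eta,x\xi\rangle$.

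Suppose that $c\notin\operatorname{Sp}\Delta_\varphi$. Then $G=(\Delta_\varphi-c)^{-1}$ is bounded. So is $SG$, since $\|SG\zeta\|^2=\langle(1+cG)\zeta,G\zeta\rangle$. Taking $\eta=Gx\xi$ makes the left side of (8) equal to $\|x\xi\|^2$, so
$$\|x\xi\|\le\|SG\|\,\|D(x^*)\xi\|+c\|G\|\,\|D(x)\xi\|.$$
Put $x=\lambda^j(x_N)$ and let $j\to\infty$. By (7),
$$1\le\|SG\|\,\delta_N'(\xi)+c\|G\|\,\delta_N(\xi)\qquad\text{for all }N.$$
This contradicts Step 2. ∎

## 5. Approximate finite-dimensionality

For a Cuntz family $(t_i)$ in $\mathcal A$, call the unital matrix algebra $\operatorname{span}\{t_it_j^*\}$ its *block*.

**Proposition 5.** *If some $m_i\ge2$, then $M$ is generated by an increasing sequence of blocks.*

*Proof.* Since $H$ is separable, the weak and strong topologies are metrizable on bounded sets.

**Step 1.** *Every isometry $V\in\mathcal A$ is a strong limit of unitaries in $\mathcal A$.*

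Choose an edge $f$ of a colour $i$ with $m_i\ge2$, and let $T=s_f^{\,l}$. Then $T^*\to0$ strongly as $l\to\infty$, because for homogeneous $a$ we have
$$\|T^*a\Omega\|=\|R(a)T^*\Omega\|\le\|R(a)\|\,m_i^{-l/2}.$$
The element $W=1-VV^*+VTV^*$ is an isometry with $WW^*=1-V(1-TT^*)V^*$. Thus
$$U=V(1-TT^*)+WT^*$$
is a sum of two partial isometries with complementary initial projections and complementary final projections. So $U$ is unitary, and $U-V=(W-VT)T^*\to0$ strongly.

**Step 2.** *There are blocks $B_N$ such that each $a\in\mathcal A$ is the strong\* limit of a bounded sequence $a_N\in B_N$.*

Let $F=d^{-1}(Q_N)$. By relabelling $(s_u)_{u\in\Lambda^p}$ for a large $p$, we obtain a Cuntz family $(t_w)_{w\in I}$ in $\mathcal A$ with $I\supseteq F$. Define
$$V=N^{-k/2}\sum_{w\in F}t_ws_w^*,\qquad b_e=\sum_{w:\ ew\in F}t_{ew}t_w^*\quad(e\text{ an edge}).$$
Summing one degree at a time gives
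$$V^*V=N^{-k}\sum_{w\in F}s_ws_w^*=1,\qquad V^*b_eV=N^{-k}\sum_{w:\ ew\in F}s_es_ws_w^*=\Big(1-\frac1N\Big)s_e.$$
Unique factorization gives $\sum_{e\in\Lambda^{\epsilon_i}}b_eb_e^*\le1$ for each $i$. In particular, $\|b_e\|\le1$.

If unitaries $U$ converge strongly to $V$, then $U^*b_eU\to V^*b_eV$ weakly. By Step 1 we can therefore choose unitaries $U_N\in\mathcal A$ such that, for every edge $e$,
$$y_{e,N}:=U_N^*b_eU_N\longrightarrow s_e\quad\text{weakly as }N\to\infty.$$
The $y_{e,N}$ lie in the block $B_N$ of the family $(U_N^*t_w)_{w\in I}$. The convergence is in fact strong\*, since for $\zeta\in H$
$$\|(y_{e,N}-s_e)\zeta\|^2\le2\|\zeta\|^2-2\operatorname{Re}\langle y_{e,N}\zeta,s_e\zeta\rangle\to0,$$
$$\sum_{e\in\Lambda^{\epsilon_i}}\|(y_{e,N}^*-s_e^*)\zeta\|^2\le2\|\zeta\|^2-2\operatorname{Re}\sum_{e\in\Lambda^{\epsilon_i}}\langle y_{e,N}^*\zeta,s_e^*\zeta\rangle\to0.$$
Every $a\in\mathcal A$ is a \*-polynomial in the $s_e$. Let $a_N$ be the same polynomial in the $y_{e,N}$.

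**Step 3.** Let $C$ be the block of any Cuntz family $(r_i)$ in $\mathcal A$. Then $\sum_{i,j}r_iB_Nr_j^*$ is the block of the family $(r_iU_N^*t_w)$, and it contains $C$. Any $a\in\mathcal A$ equals $\sum_{i,j}r_i(r_i^*ar_j)r_j^*$. By Step 2, it is therefore the strong\* limit of a bounded sequence $a_N\in\sum_{i,j}r_iB_Nr_j^*$.

If $a$ is a self-adjoint contraction, we may take the $a_N$ to be contractions. Indeed, replace $a_N$ by $h(\operatorname{Re}a_N)$, where $h(t)=\max(-1,\min(t,1))$. These elements converge strongly to $h(a)=a$, by polynomial approximation of $h$.

Fix a norm-dense sequence $(z_l)$ in the self-adjoint unit ball of $\mathcal A$, and a metric for the strong topology on the unit ball of $M$. We can now choose inductively blocks $C_1\subseteq C_2\subseteq\cdots$ such that each of $z_1,\dots,z_n$ is within $1/n$ of the unit ball of $C_n$. The strong closure of $\bigcup C_n$ contains every $z_l$, so it equals $M$. ∎

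**Proof of Theorem 1.** By Lemma 2 and Proposition 3, $M$ is a factor. By Proposition 5, it is AFD. By Proposition 4, the closed set $\mathcal S(M)\subseteq[0,\infty)$ contains $\{m_1^am_2^b:a,b\in\mathbb Z\}$. This set is dense in $[0,\infty)$ because $\ln m_1/\ln m_2$ is irrational. ∎

## 6. All aperiodic one-vertex graphs

If $\Lambda$ is aperiodic, then $\mathcal O$ is simple [KP], so its centre is trivial. The next theorem therefore contains the one-vertex aperiodic case of the factoriality and type results of [HLRS, LLNSW].

**Theorem 6.** *If $\mathcal O$ has trivial centre, then (Mix) holds, and $M$ is an AFD factor with $\mathcal S(M)=\overline{\{\rho^g:g\in\mathbb Z^k\}}$.*

*Proof.* The proof of Lemma 2 gives (Mix) for monomials of degree zero. Fix $p\ne q$, and let $L$ be the span of the monomials $s_us_v^*$ with $u\in\Lambda^p$ and $v\in\Lambda^q$. These monomials are orthogonal and have equal 2-norms. By (1), each $(s_w^*s_u)(s_v^*s_w)$ is a sum of them. So the commuting maps $E_{\epsilon_i}$ act on $L$ by matrices with nonnegative entries. By (5), they are contractions for $\|\cdot\|_2$.

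Suppose that $E^j\not\to0$ on the finite-dimensional space $L$. Then $E=\prod_iE_{\epsilon_i}$ has an eigenvalue of modulus one. Its eigenspace contains a common eigenvector $a$ of the $E_{\epsilon_i}$, and the corresponding eigenvalues all have modulus one. Let $b$ be obtained from $a$ by taking absolute values of the coefficients. Then $E_{\epsilon_i}(b)\ge b$ coefficientwise, and contractivity forces $E_{\epsilon_i}(b)=b$. By (5), $\langle\lambda_{\epsilon_i}(b)\Omega,b\Omega\rangle=\|b\|_2^2$, so $\lambda_{\epsilon_i}(b)=b$. By (2), $b$ is central. But $b\ne0$ and $\omega(b)=0$, so $b$ is not a scalar. This contradiction proves (Mix).

Some $m_i$ is at least $2$, since otherwise the $s_e$ would be nonscalar central unitaries. So Propositions 3–5 apply. Finally, (4) gives $\langle y^*\Omega,a^*\Omega\rangle=\rho^{-d(a)}\langle a\Omega,y\Omega\rangle$ for $y\in M$ and homogeneous $a$. This says that $\Delta_\omega a\Omega=\rho^{-d(a)}a\Omega$. These eigenvectors span a dense subspace, so $\mathcal S(M)\subseteq\operatorname{Sp}\Delta_\omega=\overline{\{\rho^g:g\in\mathbb Z^k\}}$. ∎

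## 7. The other principal results of [Y1]

Nothing in this section is needed above.

**$\mathcal A$ is a modular Hilbert algebra.** Here $\Lambda$ is arbitrary. Put $\langle a,b\rangle=\omega(a^*b)$, and put $\Delta(z)a=\rho^{-zd(a)}a$ for homogeneous $a$ and $z\in\mathbb C$. Degrees add under multiplication, so $\Delta(z)$ is a one-parameter group of algebra automorphisms. The axioms of [T, §2] are checked as follows.

- Left multiplications are bounded, $\langle ab,c\rangle=\langle b,a^*c\rangle$, and $\mathcal A^2=\mathcal A$. This is the GNS construction for a unital algebra.
- We have $(\Delta(z)a)^*=\Delta(-\bar z)a^*$ and $\langle\Delta(z)a,b\rangle=\langle a,\Delta(\bar z)b\rangle$. The function $z\mapsto\langle a,\Delta(z)b\rangle$ is entire, and $(1+\Delta(t))\mathcal A=\mathcal A$ for real $t$. Each of these is immediate on the mutually orthogonal homogeneous components.
- The last axiom, $\langle\Delta(1)a^*,b^*\rangle=\langle b,a\rangle$, is (4).

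**Uniqueness of the KMS state.** Assume the hypothesis of Theorem 1 or Theorem 6. A KMS state $\psi$ at inverse temperature $\beta\in\mathbb R$ for the flow $a\mapsto\rho^{itd(a)}a$ is a state satisfying $\psi(ax)=\rho^{-\beta d(a)}\psi(xa)$ for homogeneous $a\in\mathcal A$ and all $x\in\mathcal O$. By (4), $\omega$ is such a state with $\beta=1$. For any such $\psi$, the identity $1=\sum_{u\in\Lambda^p}\psi(s_us_u^*)=\rho^{(1-\beta)p}$ forces $\beta=1$. Then $\psi(E_p(x))=\sum_w\psi(s_ws_w^*x)=\psi(x)$, and (Mix) gives $\psi=\omega$.

**Endomorphisms and twisted pairs.** Let $k=2$. This argument is a condensed form of Yang's. The Cuntz families in $\mathcal O$ indexed by $\Lambda^{\epsilon_1}$ are exactly the families $t_e=Us_e$ with $U$ unitary, and $U=\sum t_es_e^*$ is unique. Likewise, those indexed by $\Lambda^{\epsilon_2}$ are the families $(Vs_f)$ with $V$ unitary. By universality, $s_e\mapsto Us_e$, $s_f\mapsto Vs_f$ defines a unital endomorphism exactly when it respects the relations $ef=f'e'$. By (2),
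$$Us_eVs_f=U\lambda_{\epsilon_1}(V)s_{ef},\qquad Vs_{f'}Us_{e'}=V\lambda_{\epsilon_2}(U)s_{f'e'}.$$
Since the $s_{ef}$ form a Cuntz family, the relations are respected exactly when $U\lambda_{\epsilon_1}(V)=V\lambda_{\epsilon_2}(U)$. Thus unital endomorphisms correspond bijectively to unitary pairs with this property. If $\alpha$ and $\alpha'$ correspond to $(U,V)$ and $(U',V')$, then $\alpha'\alpha$ corresponds to $(\alpha'(U)U',\alpha'(V)V')$. This is Yang's semigroup isomorphism.
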